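\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\topt}{t_{\mathrm{opt}}}

\begin{document}

\title[The hypercontractivity phase transition]{A short proof of the phase transition in optimal hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Fan, Han, Qiu and Wang showed that, given $q_0>2$, some reversible three-state Markov chain with spectral gap one has optimal $(2,q)$-hypercontractive time $\frac12\log(q-1)$ exactly for $q\ge q_0$. We give a short proof of this theorem and of the full phase diagram behind it. The main step compares the middle value of an extremizer with the geometric mean of its two outer values.
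\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
Consider an irreducible continuous-time Markov chain on a finite set, reversible with respect to a probability measure $\mu$. Denote its generator by $Q$ and its semigroup by $P_t=e^{tQ}$, and suppose that its spectral gap is $1$. For $1<p<q<\infty$ put
\[
\topt(p,q):=\inf\bigl\{t\ge0:\|P_t\|_{L^p(\mu)\to L^q(\mu)}\le1\bigr\},
\qquad
\tau(p,q):=\frac12\log\frac{q-1}{p-1}.
\]
One always has $\topt\ge\tau$, and we call the pair $(p,q)$ \emph{sharp} if equality holds. On the symmetric two-point space all pairs are sharp \cite{Bonami,Gross}. Following \cite{CFHQW}, a chain has a \emph{hypercontractivity phase transition} if some pairs are sharp and others are not.

The two theorems below are due to Cao, Fan, Han, Qiu and Wang \cite{CFHQW}. Our contribution is a simpler proof.

\begin{maintheorem}\label{thm:A}
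Let $q_0>2$. There is an irreducible reversible continuous-time Markov chain with three states and spectral gap one for which
\[
\topt(2,q)=\tfrac12\log(q-1)\quad(q\ge q_0),
\qquad
\topt(2,q)>\tfrac12\log(q-1)\quad(2<q<q_0).
\]
\end{maintheorem}

The examples live on $\{-1,0,1\}$. For $a>1$, let $Q_a$ generate the chain that jumps from $0$ to each of $\pm1$ at rate $(a-1)/2$, and from $\pm1$ to $0$ at rate $1$. It is reversible for
\[
\mu(0)=\frac1a,\qquad \mu(\pm1)=\frac{a-1}{2a},
\]
and the eigenvalues of $-Q_a$ are $0,1,a$.

\begin{maintheorem}\label{thm:B}
The generator $Q_a$ has a hypercontractivity phase transition exactly when $3/2<a<7/4$. In detail:
\begin{enumerate}
\item If $1<a\le3/2$, no pair $(p,q)$ is sharp.
\item If $3/2<a<7/4$, the equation
\begin{equation}\label{eq:pa}
(p-1)^{a-1}=\frac{2ap-3}{2ap-3(p-1)}
\end{equation}
has exactly one root $p_a$ in $(1,2)$. The pair $(p,2)$ is sharp for $1<p\le p_a$ and is not sharp for $p_a<p<2$. The map $a\mapsto p_a$ is a bijection from $(3/2,7/4)$ onto $(1,2)$.
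\item If $a\ge7/4$, every pair $(p,q)$ is sharp.
\end{enumerate}
\end{maintheorem}

\subsection{Comparison with earlier work}
Chen, Liu and Saloff-Coste \cite{CLS} determined when the logarithmic Sobolev constant of these chains is extremal, which gives part (3) of Theorem~\ref{thm:B}. Lagrange multipliers are a standard tool for such problems on finite spaces; see \cite{CLS,Wolff}.

We keep the local-to-global plan of \cite{CFHQW}. We also take from that paper the fourth-order test at the constant function, the Lagrange equations for an extremizer $f$, the substitution $f(-1)/f(1)=e^{-2s}$, and the intermediate goal $f(0)<\sqrt{f(1)f(-1)}$. None of its lemmas is used. The simplifications are as follows.
\begin{itemize}
\item In \cite{CFHQW}, non-even extremizers are excluded by two delicate hyperbolic inequalities, one in two variables and one in three. Here we scale the Lagrange multiplier away and use Lemma~\ref{lem:key}, which does not involve $a$. Beyond the convexity of $\sinh$ and the concavity of $\tanh$, it needs only the monotonicity of $x(2+\cosh x)/\sinh x$.
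\item Even extremizers are treated in \cite{CFHQW} by proving a weighted two-point inequality. Here the mean value theorem suffices, and it works for all $a>1$. As a result, part (3) no longer depends on \cite{CLS}.
\item Equation \eqref{eq:pa} is rewritten as $(4a-3)\tanh((a-1)\tau)=3\tanh\tau$, from which the values $3/2$ and $7/4$ can be read off. A single test function then settles part (1).
\end{itemize}
The only outside result we use is Gross's theorem, and it is needed only for part (3).

\section{The local obstruction}

\subsection{Notation}
From now on $Q=Q_a$, and $\E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to $\mu$. Put
\[
c:=1-1/a,\qquad X(x):=x,\qquad Y:=X^2-c.
\]
The functions $1,X,Y$ are orthogonal, and
\[
QX=-X,\qquad QY=-aY,\qquad \E X^2=\E X^4=c,\qquad \E Y^2=\E X^2Y=c(1-c).
\]
For $1<p<2$ we write $\theta:=p-1=e^{-2\tau(p,2)}\in(0,1)$ and
\begin{equation}\label{eq:D}
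D(a,p):=2ap-3-(2ap-3\theta)\,\theta^{a-1}.
\end{equation}
Since $2ap-3\theta>0$, equation \eqref{eq:pa} says that $D(a,p)=0$. We shall show that $(p,2)$ is sharp if and only if $D(a,p)\ge0$.

\subsection{Expansion at the constant function}
Let $p>1$, $b\in\mathbb R$ and $f=1+\varepsilon X+b\varepsilon^2Y$. By the binomial series,
\[
\E f^p=1+\binom p2\bigl(c\varepsilon^2+c(1-c)b^2\varepsilon^4\bigr)
+3\binom p3c(1-c)b\,\varepsilon^4+\binom p4c\,\varepsilon^4+O(\varepsilon^5).
\]
Taking logarithms gives
\begin{equation}\label{eq:expansion}
\log\|f\|_p=\frac{c(p-1)}2\bigl(\varepsilon^2+F_p(b)\,\varepsilon^4\bigr)+O(\varepsilon^5),
\end{equation}
where
\[
F_p(b):=(1-c)\,b\,(b+p-2)+\frac{(p-2)(p-3)-3cp(p-1)}{12}.
\]
With $r=e^{-t}$, the function $P_tf$ has the same form as $f$, with $(\varepsilon,b)$ replaced by $(r\varepsilon,r^{a-2}b)$. Comparing the $\varepsilon^2$ terms of $\log\|P_tf\|_q$ and $\log\|f\|_p$ recovers the bound $\topt\ge\tau$. Hence, by continuity in $t$, the pair $(p,q)$ is sharp if and only if $\|P_{\tau(p,q)}\|_{p\to q}\le1$. At $t=\tau(p,q)$ the $\varepsilon^2$ terms agree, so a sharp pair must satisfy
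\begin{equation}\label{eq:necessary}
F_p(b)\ge r^2F_q(r^{a-2}b)\quad\text{for all }b\in\mathbb R,
\qquad\text{where } r^2=\frac{p-1}{q-1}.
\end{equation}

\begin{proposition}\label{prop:local}
Let $a>1$ and $1<p<2$. If $(p,2)$ is sharp, then $D(a,p)\ge0$.
\end{proposition}

\begin{proof}
Here $r^2=\theta$ and $F_2(b)=(1-c)b^2-c/2$. After multiplication by $a$, condition \eqref{eq:necessary} reads
\[
(1-\theta^{a-1})b^2-(1-\theta)b+\frac{(1-\theta)(2ap-3\theta)}{12}\ge0
\qquad(b\in\mathbb R).
\]
The discriminant of this quadratic is $-(1-\theta)D(a,p)/3$, and it cannot be positive.
\end{proof}

\subsection{No sharp pair for $1<a\le3/2$}

\begin{proposition}\label{prop:small}
If $1<a\le3/2$ and $1<p<q<\infty$, then $(p,q)$ is not sharp.
\end{proposition}

\begin{proof}
Take $b=1/2$. Since $c\le1/3$, the quantity
\[
\frac{F_p(1/2)}{p-1}=\frac{1-3c}{12}\Bigl(p+2-\frac1{p-1}\Bigr)
\]
is nondecreasing in $p$. Moreover $F_q$ is strictly increasing on $[1/2,\infty)$, and $r^{a-2}>1$. Thus
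\[
F_p(1/2)\le r^2F_q(1/2)<r^2F_q(r^{a-2}/2),
\]
and \eqref{eq:necessary} fails.
\end{proof}

\section{The sign of $D(a,p)$}

\begin{proposition}\label{prop:sign}
Let $p$ range over $(1,2)$.
\begin{enumerate}
\item If $1<a\le3/2$, then $D(a,p)<0$. If $a\ge7/4$, then $D(a,p)>0$.
\item If $3/2<a<7/4$, then $D(a,\cdot)$ has a single zero $p_a$. It is positive on $(1,p_a)$ and negative on $(p_a,2)$.
\item The map $a\mapsto p_a$ is a bijection from $(3/2,7/4)$ onto $(1,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $p\mapsto\tau=\tau(p,2)$ is a decreasing bijection from $(1,2)$ onto $(0,\infty)$. Since $\theta=e^{-2\tau}$ and
\[
2D(a,p)=(4a-3)(1-\theta^{a-1})(1+\theta)-3(1+\theta^{a-1})(1-\theta),
\]
the sign of $D(a,p)$ is that of $R_a(\tau)-3$, where
\[
R_a(\tau):=(4a-3)\,\frac{\tanh((a-1)\tau)}{\tanh\tau}.
\]
If $a\ge2$, then $R_a\ge4a-3>3$. If $1<a<2$, then by Lemma~\ref{lem:hyp}(2) the function $R_a$ increases strictly on $(0,\infty)$,
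\[
\text{from}\quad (4a-3)(a-1)=3+a(4a-7)\quad\text{to}\quad 4a-3.
\]
This proves (1) and (2). For fixed $\tau$, the map $a\mapsto R_a(\tau)$ is continuous and strictly increasing, and $R_{3/2}(\tau)<3<R_{7/4}(\tau)$. This proves (3).
\end{proof}

\section{The global inequality}

\begin{proposition}\label{prop:global}
Let $a>1$ and $1<p<2$. If $D(a,p)\ge0$, then $(p,2)$ is sharp.
\end{proposition}

Put $\varphi(x):=x^\theta-x$ for $x>0$, and note that $\varphi(x)>0$ exactly when $x<1$. The proposition rests on the following lemma, proved in \S\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $0<\theta<1$ and $p=1+\theta$. Suppose that $u>v>0$ and $u^\theta-v^\theta=\theta(u-v)$. Set
\begin{equation}\label{eq:mPhi}
m:=\frac{u+v}2,\qquad \Phi:=-\frac{\varphi(u)+\varphi(v)}2.
\end{equation}
Then $\Phi>0$, and every $w>0$ with $2\varphi(w)\ge\Phi$ satisfies
\begin{equation}\label{eq:key}
\varphi(w)+\frac{2-\theta}{2p}\,\Phi<(1-\theta)(m-w).
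\end{equation}
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:global}}
Let $A:=P_{2\tau(p,2)}$. This operator has strictly positive entries, and its eigenvalues on $1,X,Y$ are $1,\theta,\theta^a$. We must show that
\[
\kappa:=\|P_{\tau(p,2)}\|_{p\to2}^2=\max_{f\ne0}\frac{\langle f,Af\rangle}{\|f\|_p^2}
\]
equals $1$. Choose a maximizer $f$. Replacing $f$ by $|f|$, we may take $f\ge0$. It suffices to prove that $f$ is constant.

The quotient is $C^1$ on $\mathbb R^3\setminus\{0\}$ because $p>1$, so $Af=\kappa\|f\|_p^{1-\theta}f^\theta$. Rescale $f$ so that $\kappa\|f\|_p^{1-\theta}=1$. Then
\begin{equation}\label{eq:EL}
Af=f^\theta,
\end{equation}
and in particular $f>0$. Write $w=f(0)$, $u=f(1)$, $v=f(-1)$. By symmetry we may assume $u\ge v$. Define $m$ and $\Phi$ by \eqref{eq:mPhi}. We have
\[
f=\E f+\frac{u-v}2\,X+(m-w)\,Y,
\]
and $f^\theta$ has the analogous expansion. So the components of \eqref{eq:EL} along $1$, $X$ and $Y$ give
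\begin{align}
\varphi(w)&=(a-1)\Phi,\label{eq:E0}\\
u^\theta-v^\theta&=\theta(u-v),\label{eq:E1}\\
\frac{u^\theta+v^\theta}2-w^\theta&=\theta^a(m-w).\label{eq:E2}
\end{align}

\medskip\noindent\textbf{Claim I:} $u=v$.

Suppose that $u>v$. By \eqref{eq:E1} and Lemma~\ref{lem:key}, $\Phi>0$. Proposition~\ref{prop:sign}(1) gives $a>3/2$, so $2\varphi(w)\ge\Phi$ by \eqref{eq:E0}. Hence \eqref{eq:key} holds. Equations \eqref{eq:E2} and \eqref{eq:E0} yield
\[
(1-\theta^a)(m-w)=\Phi+\varphi(w)=a\Phi.
\]
Substitute this and \eqref{eq:E0} into \eqref{eq:key}, and divide by $\Phi$. The result is
\[
\frac{2ap-3\theta}{2p}<\frac{a(1-\theta)}{1-\theta^a}.
\]
Therefore $\theta D(a,p)=(2ap-3\theta)(1-\theta^a)-2ap(1-\theta)<0$, contrary to the hypothesis.

\medskip\noindent\textbf{Claim II:} $u=w$.

By Claim I, $f$ is even. Maximality in the direction $X$ gives
\[
0\le\kappa\|f+\varepsilon X\|_p^2-\langle f+\varepsilon X,A(f+\varepsilon X)\rangle
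=c\,\theta\,(u^{\theta-1}-1)\,\varepsilon^2+o(\varepsilon^2),
\]
so $u^{\theta-1}\ge1>\theta^{a-1}$. Next, \eqref{eq:EL} at the state $0$ and the weighted AM--GM inequality give
\[
w^\theta=(1-c+c\theta^a)\,w+c(1-\theta^a)\,u>\theta^{ac}w=\theta^{a-1}w.
\]
Thus $x^{\theta-1}>\theta^{a-1}$ for $x=u$ and for $x=w$, hence for all $x$ between them. But \eqref{eq:E2} now reads $u^\theta-w^\theta=\theta^a(u-w)$. If $u\ne w$, the mean value theorem would give such an $x$ with $x^{\theta-1}=\theta^{a-1}$. So $u=w$, and $f$ is constant. \qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}
Write $u=Ge^s$ and $v=Ge^{-s}$ with $s>0$, and put $d:=(u-v)/2=G\sinh s$. The hypothesis on $u,v$ says that $G^\theta\sinh\theta s=\theta d$, that is,
\[
G=G(s):=\Bigl(\frac{\sinh\theta s}{\theta\sinh s}\Bigr)^{1/(1-\theta)}.
\]
We may therefore regard $G,d,m,\Phi$ as functions of $s\in(0,\infty)$. We have $G(0+)=1$, and $G<1$ by Lemma~\ref{lem:hyp}(1). Moreover,
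\begin{equation}\label{eq:param}
m=d\coth s,\qquad G=\frac d{\sinh s},\qquad
m-\Phi=\theta d\coth\theta s,\qquad G^\theta=\frac{\theta d}{\sinh\theta s}.
\end{equation}

\medskip\noindent\emph{Step 1: inequality \eqref{eq:key} holds at $w=G$.}
Let $N(x):=x(2+\cosh x)/\sinh x$. By \eqref{eq:param} and Lemma~\ref{lem:hyp},
\begin{align}
\Phi-2\varphi(G)&=\frac ds\,\bigl(N(s)-N(\theta s)\bigr)>0,\label{eq:first}\\
(1-\theta^2)(m-G)-\Phi-\varphi(G)&=\theta d\,\Bigl(\tanh\frac{\theta s}2-\theta\tanh\frac s2\Bigr)>0.\label{eq:second}
\end{align}
Adding $\theta/2$ times \eqref{eq:first} to \eqref{eq:second} and dividing by $p=1+\theta$, we get
\[
\varphi(G)+\frac{2-\theta}{2p}\,\Phi<(1-\theta)(m-G).
\]

\medskip\noindent\emph{Step 2: $\Phi$ is positive and increasing in $s$.}
By \eqref{eq:param}, $\Phi=d\cdot(\coth s-\theta\coth\theta s)$. The second factor is positive by Lemma~\ref{lem:hyp}(1). Both factors increase, since
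\[
(\log d)'=\frac{\theta(\coth\theta s-\coth s)}{1-\theta}>0,
\qquad
(\coth s-\theta\coth\theta s)'=\frac{\theta^2}{\sinh^2\theta s}-\frac1{\sinh^2s}>0.
\]

\medskip\noindent\emph{Step 3: conclusion.}
Let $2\varphi(w)\ge\Phi(s)>0$, so that $w<1$. If $w\ge G(s)$, then $w=G(s')$ for some $s'\in(0,s]$ by continuity. Then \eqref{eq:first} at $s'$ and Step 2 give $2\varphi(w)<\Phi(s')\le\Phi(s)$, which is false. Hence $w<G$. Since $\varphi(x)+(1-\theta)x=x^\theta-\theta x$ increases on $(0,1)$, inequality \eqref{eq:key} passes from $G$ to $w$. \qed

\section{Proofs of the main theorems}

By Propositions~\ref{prop:local} and~\ref{prop:global}, for all $a>1$ and $1<p<2$,
\begin{equation}\label{eq:criterion}
(p,2)\text{ is sharp for }Q_a\quad\Longleftrightarrow\quad D(a,p)\ge0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:B}}
Part (1) is Proposition~\ref{prop:small}. Part (2) follows from \eqref{eq:criterion} and Proposition~\ref{prop:sign}.

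For part (3), let $a\ge7/4$. The same two results show that $(p,2)$ is sharp for all $1<p<2$. Thus, for each $f\ne0$, the function
\[
p\longmapsto\|f\|_p^2-\langle f,(p-1)^{-Q}f\rangle
\]
is nonnegative on $(1,2)$ and vanishes at $p=2$. Its derivative at $p=2$ is therefore at most $0$, which means that
\begin{equation}\label{eq:LSI}
\E(f^2\log f^2)-\E f^2\log\E f^2\le2\langle f,-Qf\rangle .
\end{equation}
Gross's theorem \cite{Gross} (see also \cite[Section~3]{DS} for finite chains) states that if a reversible Markov generator satisfies \eqref{eq:LSI} for all $f$, then $\|P_t\|_{p\to q}\le1$ whenever $1<p<q<\infty$ and $t\ge\tau(p,q)$. So every pair is sharp. \qed

\subsection{Proof of Theorem~\ref{thm:A}}
By Theorem~\ref{thm:B}(2), there is $a\in(3/2,7/4)$ with $p_a=q_0/(q_0-1)$. Let $q>2$ and $p=q/(q-1)$. Then $\tau(2,q)=\tau(p,2)$, and $\|P_t\|_{2\to q}=\|P_t\|_{p\to2}$ because $P_t$ is self-adjoint. Hence $(2,q)$ is sharp for $Q_a$ if and only if $p\le p_a$, that is, if and only if $q\ge q_0$. \qed

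\appendix

\section{Elementary facts on hyperbolic functions}

The following facts are elementary, and we claim no novelty for them. Part (3) is a monotone form of the hyperbolic Cusa--Huygens inequality $\sinh x/x<(2+\cosh x)/3$; see \cite{NS} for that inequality.

\begin{lemma}\label{lem:hyp}
Let $0<b<1$, and let $x$ range over $(0,\infty)$.
\begin{enumerate}
\item $\sinh bx<b\sinh x$ and $\tanh bx>b\tanh x$.
\item $\tanh(bx)/\tanh x$ increases strictly from $b$ to $1$.
\item $N(x)=x(2+\cosh x)/\sinh x$ is strictly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\sinh$ is strictly convex and $\tanh$ is strictly concave on $[0,\infty)$, and both vanish at $0$. In (2) the limits are clear, and the logarithmic derivative $2b/\sinh2bx-2/\sinh2x$ is positive by (1). For (3),
\[
N'(x)\sinh^2x=2\sinh x+\tfrac12\sinh2x-x-2x\cosh x
=\sum_{n\ge2}\frac{4^n-4n}{(2n+1)!}\,x^{2n+1}>0.\qedhere
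\]
\end{proof}

\end{document}
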